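\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Exact oracle inequality for a doubly stochastic Poisson process]{An exact oracle inequality for the intensity of a doubly stochastic Poisson process with no condition on the local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the function $q$ in the intensity $\lambda_t=nq(X_t)$ of a doubly stochastic Poisson process, with the $L_2$ loss on an interval $I$. Deschatre's oracle inequality for local polynomial estimators requires the local time of $X$ to be bounded from below on $I$. We prove an oracle inequality with leading constant exactly one, for every path of $X$ and any $M$ linear estimators computed on the whole sample. When the local time is larger than $\nu$, the remainder is of order $\log(Mn)/(\nu n)$ and contains no bias term. Over a H\"older class of order $\beta$ it is a modulus of continuity, which cannot be improved as soon as it exceeds $1/n$ by a power of $n$. For an elliptic It\^o semimartingale, $I$ can be the whole range of $X$. The optimal remainder is then $n^{-\frac{2\beta+1}{2\beta+2}+o(1)}$, and the rate $n^{-\frac{\beta}{2\beta+1}}$ is still attained adaptively.
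\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The frequency of random events often depends on an observed covariate, as the frequency of electricity price spikes depends on the temperature. Deschatre \cite{des} models this by a doubly stochastic Poisson process with intensity $nq(X_t)$, where $X$ is a continuous It\^o semimartingale. He estimates $q$ on an interval $I$ by local polynomial estimators $\hat q_h$, $h\in\mathcal H$, and selects $h$ by the method of \cite{lmr}. His results are conditional on the event $D=D(I,\nu)$ that the normalized local time is at least $\nu$ everywhere on $I$. For the best value of his tuning parameter, \cite[Proposition 6]{des} gives
\begin{equation}\label{old}
\begin{split}
\E(\|\hat q_{\hat h}-q\|^2\mid D)\le{}&\Big(1+\frac{C}{\log n}\Big)\min_{h\in\mathcal H}\E(\|\hat q_h-q\|^2\mid D)\\
&+C\log n\;\E(\|q_{h_{\min}}-q\|^2\mid D)+\frac{C\log^6(n\vee|\mathcal H|)}{\nu^2n},
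\end{split}
\end{equation}
where $q_{h_{\min}}$ is the conditional mean of the estimator with the smallest bandwidth. The event $D$ is a real restriction. It never occurs when $I$ is the range of a Brownian path, since the local time vanishes at both ends. In the simulations of \cite{des}, only $12.6\%$ of the estimators could be computed on the largest interval.

\medskip
Recent work on covariate-driven intensities gives posterior contraction rates under ergodicity \cite{dg} and an oracle inequality in Hellinger distance \cite{yt}. In regression, convergence rates under a vanishing design density are studied in \cite{gai,aps,sz,zam}. Oracle inequalities with leading constant one are obtained by $Q$-aggregation \cite{drz}, in particular for a fixed dictionary of densities \cite{bel17} and for affine estimators of a Gaussian mean \cite{bel18}. There the data are equally informative wherever the loss is measured. The closest result without this property is that of Wang \cite{wang}, who splits the sample and selects a kernel ridge estimator under covariate shift by comparison with an undersmoothed pilot. We know of no inequality with leading constant one for full-sample estimators when the design may degenerate.

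\subsection{Objectives and results}
Our main result is Proposition \ref{oracle}. For every path of $X$ and any linear estimators $f_1,\dots,f_M$, we construct $\tilde q$ such that, conditionally on $X$,
\begin{equation}\label{intro}
\E\|\tilde q-q\|^2\le\E\min_{j\le M}\|f_j-q\|^2+C\inf_{0<t\le1}\Big\{\cB_t(q)^2+\frac{(1\vee\|q\|_\infty)\log(Mn)}{nt}\Big\}.
\end{equation}
Here $\cB_t(q)$ is the error of piecewise polynomial approximation of $q$ around the places where the occupation density of $X$ falls below $t$. Nothing is assumed about $X$, the kernel or the bandwidths. The procedure uses neither $\|q\|_\infty$ nor the regularity of $q$. On $D(I,\nu)$ we have $\cB_\nu(q)=0$. Compared with \eqref{old}, the leading constant then becomes one, the bias term disappears, and $\nu^{-2}\log^6$ becomes $\nu^{-1}\log$. The same construction gives a bandwidth selection rule.

\medskip
Over a H\"older class, the remainder is equivalent to a modulus of continuity (Proposition \ref{modulus}). Proposition \ref{lower} shows that this modulus is unavoidable when it is polynomially larger than $1/n$. It also shows that, without the event $D$, inequality \eqref{old} fails for every estimator. Proposition \ref{range} treats the whole range of a semimartingale.

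\medskip
As in \cite{lmr,wang}, we compare the candidates with a pilot. Ours is built from tests between convex sets, in the tradition of \cite{birge,jn}, and Lepski's principle \cite{lep}. The main new step is Proposition \ref{resample}, which removes the need to hold out data. It writes any linear statistic as the sum of two vectors of at most comparable norm, each independent of a fixed proportion of the sample. Its proof adapts the Fourier comparison between a random walk and a lazy symmetric one, used in \cite{hal,kks}. The procedure needs a large polynomial number of resamplings, so it is a theoretical construction.

\medskip
Section \ref{setting} gives the setting and Section \ref{results} the procedure and the results. The oracle inequality is proved in Section \ref{prooforacle} and the remaining statements in Section \ref{otherproofs}.

\section{Statistical setting}\label{setting}

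We observe a measurable path $(X_s)_{0\le s\le T}$ and a process $N$ which, given $X$, is Poisson with intensity $nq(X_s)$. The compact interval $I$ may depend on $X$. After affine changes of time and space, $T=1$, $I=[0,1]$, and $n\ge3$ is a real number. The path is fixed throughout: $\P$ and $\E$ are conditional on it, and include our auxiliary randomization. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L_2(I,dx)$, and $\|q\|_\infty=\sup_I|q|$.

Let $\mu(A)=\int_0^1{\bf 1}_{X_s\in A}\,ds$, $A\subset I$, be the occupation measure, so that $\mu(I)\le1$. Let $l$ be the density of its absolutely continuous part. When a local time exists it equals $l$, and $D(I,\nu)$ is the event $\{\inf_Il\ge\nu\}$. The values $Y_i\in I$ taken by $X$ at the jump times of $N$ form a Poisson process $\Pi$ with intensity $nq\,d\mu$.

A \emph{linear estimator} is a sum $f=\sum_ia(Y_i)$, where the measurable map $a:I\to L_2(I)$ may depend on the path and on $n$. The local polynomial estimator $\hat q_h$ of degree $m\ge0$ with kernel $K$ corresponds to $a(y)=n^{-1}k_h(\cdot,y)$, where
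\[
k_h(x,y)=U(0)^TB(x,h)^{-1}U\Big(\frac{y-x}h\Big)\frac1hK\Big(\frac{y-x}h\Big).
\]
Here $U(u)=(1,u,\dots,u^m/m!)^T$ and $B(x,h)=\int(UU^TK)(\frac{y-x}h)h^{-1}\mu(dy)$. We put $k_h(x,\cdot)=0$ if $B(x,h)$ is singular. We also put $a(y)=0$ if $k_h(\cdot,y)\notin L_2(I)$, which cannot increase the risk.

\medskip
Dyadic subintervals of $I$ are half-open, except that those ending at $1$ contain it. Let $\cD_k(J)$ be the set of dyadic subintervals of $J$ of length $2^{-k}|J|$, and let $r\ge0$ be the smallest integer with $2^r\ge2m+1$. For a family $\cA$ of dyadic intervals, $\cP(\cA)$ is the set of maximal dyadic $J$ such that $\cD_{r+1}(J)\cap\cA\neq\emptyset$. Its members, called \emph{cells}, are disjoint and have two properties:
\begin{itemize}
\item each cell $J$ contains some $J^\flat\in\cA$ with $|J^\flat|=2^{-r-1}|J|$;
\item if $J\ne I$, no member of $\cD_r(J)$ is in $\cA$, by maximality.
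\end{itemize}

For $0<t\le1$, call $J$ \emph{$t$-sparse} if $\mu(J)<t|J|$. Let $\cP_t$ be the set of cells associated with the $t$-sparse intervals, and $G_t$ the complement of their union. By the differentiation theorem, $l\ge t$ almost everywhere on $G_t$. If $s\le t$, each cell of $\cP_s$ is contained in a cell of $\cP_t$.

For $J\neq I$, let $E_J(q)$ be the distance, in the supremum norm on $J$, from $q$ to the polynomials of degree at most $m$. By convention $E_I(q)=\|q\|_\infty$. Define
\[
\cB_t(q)^2=\sum_{J\in\cP_t}|J|E_J(q)^2,\qquad
\rho(q,\eps)=\inf_{0<t\le1}\Big\{\cB_t(q)^2+\frac{(1\vee\|q\|_\infty)\eps}t\Big\}.
\]
Then $\cB_t$ is a seminorm, it is nondecreasing in $t$, and $\cB_t(q)\le\|q\|_\infty$.

The following inequality bounds the loss by the divergence that the data can detect,
\[
\chi(p,q)=\int\frac{(p-q)^2}{p+q}\,d\mu\qquad(\text{with }0/0=0).
\]
Until Section \ref{minimax}, and in Section \ref{prooforacle}, constants depend only on $m$.

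\begin{proposition}\label{geometry}
For bounded Borel functions $p,q\ge0$ and $s,t\in(0,1]$,
\[
\|p-q\|^2\le C\Big\{\cB_s(q)^2+\cB_t(p)^2+\Big(\frac{\|q\|_\infty}s+\frac{\|p\|_\infty}t\Big)\chi(p,q)\Big\}.
\]
\end{proposition}

\section{Selection and aggregation of linear estimators}\label{results}

\subsection{Method}\label{method}
Let $f_j=\sum_ia_j(Y_i)$, $1\le j\le M$, be linear estimators. Fix $z\ge\log(Mn)$ and put $\eps=z/n$. The \emph{classes} are the convex sets of Borel functions
\[
\cF=\{p:\ 0\le p\le2^k,\ \cB_{2^{-i}}(p)^2\le2^{i+k}\eps\},\qquad\text{with index }\eta(\cF)=\sqrt{2^{i+k}\eps},
\]
where $i,k\ge0$ are integers and $2^{i+k}\le8n^3$. There are at most $n^4$ of them. Put
\[
\chi_\varphi(p,q)=2\int\varphi\,(p-q)\,d\mu-\int\varphi^2(p+q)\,d\mu.
\]

\begin{proposition}\label{tests}
For each unit vector $e\in L_2(I)$ and each pair of classes, there is a Borel function $\varphi=\varphi_{e,\cF,\cF'}:I\to[-1,1]$, depending measurably on $e$, such that
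\[
\langle e,p-q\rangle\le C\,\big(\eta(\cF)\vee\eta(\cF')\big)\big(2+\chi_\varphi(p,q)/\eps\big)\quad\text{for all }p\in\cF,\ q\in\cF'.
\]
\end{proposition}

The procedure has three steps.

\medskip\noindent{\bf Resampling.} For $u=1,\dots,R=\lceil e^{27z}\rceil$, give each $Y_i$ a mark $\omega_i^u$. All marks are independent, with
\begin{equation}\label{marks}
\P(\omega_i^u=0)=3/4,\qquad\P(\omega_i^u=1)=\P(\omega_i^u=-1)=1/8.
\end{equation}
Let $\Pi^{u,c}$ be the process of the points with $\omega^u_i=c$. For $j\ne k$, put $S^{jk}_u=\sum_i\omega_i^u(a_j-a_k)(Y_i)$. The \emph{probes} are the triples $(v,\Pi',\alpha)$ of the form
\[
\big(S_u^{jk},\ \Pi^{u,0},\ 3/4\big)\qquad\text{or}\qquad\big(f_j-f_k-S_u^{jk},\ \Pi^{u,1},\ 1/8\big).
\]
In both cases the points of $\Pi'$ have weight zero in $v$. Hence $\Pi'$ is a Poisson process with intensity $\alpha nq\,d\mu$ which is independent of $v$.

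\medskip\noindent{\bf Pilot.} A function $p$ is \emph{accepted} if, for every probe with $v\neq0$ and every ordered pair of classes, the function $\varphi=\varphi_{v/\|v\|,\cF,\cF'}$ satisfies
\begin{equation}\label{accept}
\Big|\frac1{\alpha n}\int\varphi\,d\Pi'-\int\varphi p\,d\mu\Big|<\frac12\int\varphi^2p\,d\mu+640\eps.
\end{equation}
Among the classes containing an accepted function, let $\hat\cF$ have the smallest index. Let $\hat p\in\hat\cF$ be accepted; if there is no such class, put $\hat p=0$. Acceptance is an open condition in $L_1(\mu)$, so $\hat p$ can be chosen measurably from fixed countable dense subsets of the classes.

\medskip\noindent{\bf Comparison with the pilot.} Let $\hat\jmath$ minimize $\|f_j-\hat p\|$. For a probability vector $\theta$ write $f_\theta=\sum_j\theta_jf_j$, and let $\hat\theta$ minimize the $Q$-aggregation criterion
\begin{equation}\label{crit}
\|f_\theta-\hat p\|^2+\sum_j\theta_j\|f_j-\hat p\|^2.
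\end{equation}
Finally put $\tilde q=(f_{\hat\theta}\vee0)\wedge n$.

\subsection{Concentration inequalities}
Let $\Pi'$ be a Poisson process with finite intensity $\Lambda$, and let $|\varphi|\le1$. Apply the exponential formula to $\pm\varphi/2$ and use $e^u-1-u\le u^2$ for $|u|\le1$. This gives, for $w>0$,
\begin{equation}\label{bernstein}
\P\Big(\Big|\int\varphi\,d\Pi'-\int\varphi\,d\Lambda\Big|\ge\frac12\int\varphi^2d\Lambda+2w\Big)\le2e^{-w}.
\end{equation}
The next inequality replaces the bounds for $U$-statistics used in \cite{des}. It requires no moment condition.

\begin{proposition}\label{resample}
Let $(Y_i)$ be a Poisson process with finite intensity $\Lambda$, and $d$ a measurable map into a separable Hilbert space. Put $S=\sum_id(Y_i)$ and $S_u=\sum_i\omega_i^ud(Y_i)$, $u\le R$, with independent marks as in \eqref{marks}. If $w\ge1$ and $R\ge e^{9w}$, then
\[
\P\Big(\min_{u\le R}\|S_u\|>3\|S\|\Big)\le3e^{-w}.
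\]
\end{proposition}

\subsection{Oracle inequality}

\begin{proposition}\label{oracle}
Let $X$ be any measurable path, $f_1,\dots,f_M$ any linear estimators, and $q$ any Borel function with $0\le q\le n$ on $I$. With probability at least $1-e^{-z}$,
\begin{align}
\|f_{\hat\theta}-q\|^2&\le\min_j\|f_j-q\|^2+C\rho(q,z/n),\label{agg}\\
\|f_{\hat\jmath}-q\|&\le\min_j\|f_j-q\|+C\sqrt{\rho(q,z/n)}.\label{sel}
\end{align}
For $z=3\log(Mn)$, inequality \eqref{intro} holds. The constant $C$ depends only on $m$.
\end{proposition}

\begin{remark}
On $D(I,\nu)$ no interval is $\nu$-sparse, so $\rho(q,z/n)\le(1\vee\|q\|_\infty)z/(\nu n)$. For the family $(\hat q_h)_{h\in\mathcal H}$, the index $\hat\jmath$ is a bandwidth. Squaring \eqref{sel} with $z=3\log(Mn)$ gives the leading constant $1+1/\log n$ of \eqref{old}, with a remainder of order $\log^2(Mn)/(\nu n)$ and no bias term.
\end{remark}

\subsection{Optimality and adaptive minimax estimation}\label{minimax}
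Fix $Q\ge1$, $L>0$ and $0<\beta\le m+1$. From now on constants may also depend on $Q$, $L$ and $\beta$. Let $\Sigma_\beta$ be the set of $q:I\to[0,Q]$ whose derivative of order $\lceil\beta\rceil-1$ is H\"older with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$. Put $q_0=Q/2$ and define a modulus of continuity, in the spirit of \cite{dl}, by
\[
\Omega_\beta(\eps)=\sup\Big\{\|g\|^2:\ q_0+g\in\Sigma_\beta,\ \int g^2d\mu\le\eps\Big\}.
\]

\begin{proposition}\label{modulus}
For every path and $0<\eps\le1$,
\[
c\,\Omega_\beta(\eps)\le\sup_{q\in\Sigma_\beta}\rho(q,\eps)\le C\,\Omega_\beta(\eps).
\]
\end{proposition}

\begin{proposition}\label{lower}
Put $\Omega=\Omega_\beta(\log n/n)$.
\begin{enumerate}
\item[(i)] Let $0<\gamma\le1$ and $n\ge n_0(\gamma)$. For every path with $\mu(I)>0$, there are $q_1\in\Sigma_\beta$ and linear estimators $f_0,f_1$ with $\E_{q_i}\|f_i-q_i\|^2\le4Q/(n\mu(I))$ such that, for every estimator $\check q$,
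\[
\E_{q_0}\|\check q-q_0\|^2\le n^{-\gamma}\Omega\quad\Longrightarrow\quad\E_{q_1}\|\check q-q_1\|^2\ge\gamma\Omega/64.
\]
\item[(ii)] Let $X_s=s^{1/3}$ and $\mathcal H=\{1/j:2\le j\le n\}$. Let $K$ be bounded, nonnegative, supported in $[-1,1]$ and bounded away from zero near $0$. Then $\Omega\asymp(\log n/n)^{\frac{2\beta+1}{2\beta+3}}$, and for large $n$ there is $q_1\in\Sigma_\beta$ such that
\[
\min_{h\in\mathcal H}\E_{q_0}\|\hat q_h-q_0\|^2\le\frac{C_K}n,\qquad\min_{h\in\mathcal H}\E_{q_1}\|\hat q_h-q_1\|^2\le\frac{C_K\Omega}{\sqrt{\log n}}.
\]
However, every estimator with risk at most $n^{-1+\frac1{2\beta+3}}$ at $q_0$ has risk at least $c\,\Omega$ at $q_1$.
\end{enumerate}
\end{proposition}

If $\mu$ charges every subinterval of $I$, then $I\notin\cP_t$ for small $t$, and so $\rho(q_0,\eps)=O(\eps)$. Consider any oracle inequality with a bounded leading constant which, like ours, has a remainder $n^{-1+o(1)}$ at constant functions. By (i), its remainder over $\Sigma_\beta$ is at least of order $\Omega$ whenever $\Omega$ exceeds $1/n$ by a power of $n$. For $M$ polynomial in $n$, our remainder is then optimal, including its logarithm. By (ii), the remainder $\Omega$ can be necessary even for the local polynomial family itself. We do not claim that the logarithmic factor is optimal for every path with $\Omega=n^{-1+o(1)}$.

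\begin{assumption}\label{ito}
$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s$, where $W$ is a Brownian motion, $b$ and $\sigma$ are adapted and c\`adl\`ag, and $\sigma\ge\sigma_0$ for a constant $\sigma_0>0$.
\end{assumption}

This is \cite[Assumption 1 (i)]{des} without its moment condition.

\begin{proposition}\label{range}
Under Assumption \ref{ito}, let $I$ be the whole range of $X$. For almost every path, the following hold for all $\beta\le m+1$, $L$ and $Q$.
\begin{enumerate}
\item[(i)] $\Omega_\beta(\eps)=\eps^{\frac{2\beta+1}{2\beta+2}+o(1)}$ as $\eps\to0$.
\item[(ii)] There are $O(\log n)$ linear estimators, not depending on $(\beta,L,Q)$, with the following property. If they belong to the family, $\log M=O(\log n)$ and $z=3\log(Mn)$, then $\sup_{q\in\Sigma_\beta}\E\|\tilde q-q\|^2=O(n^{-\frac{2\beta}{2\beta+1}})$.
\end{enumerate}
\end{proposition}

The rate in (ii) is the minimax rate obtained on $D(I,\nu)$ in \cite[Proposition 7]{des}. By (i), the remainder in \eqref{intro} is polynomially smaller than this rate.

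\section{Proof of Proposition \ref{oracle}}\label{prooforacle}

We first establish Propositions \ref{geometry}, \ref{tests} and \ref{resample}.

\subsection{Proof of Proposition \ref{geometry}}
Let $J\ne I$ be a dyadic interval such that all members of $\cD_r(J)$ have positive mass. Let $J_0,\dots,J_m$ be the first, third, \dots, $(2m+1)$-th of them, and write $[f]_i=\mu(J_i)^{-1}\int_{J_i}f\,d\mu$. If $P$ is a polynomial of degree at most $m$, then $[P]_i=P(y_i)$ for some $y_i$ in the closure of $J_i$. These points are at least $2^{-r}|J|$ apart, so Lagrange's formula gives $\sup_J|P|\le C\max_i|[P]_i|$. Hence, for some $C_1\ge1$ and all bounded $f$,
\begin{equation}\label{lagrange}
\sup_J|f|\le C_1\big(E_J(f)+\max_i|[f]_i|\big).
\end{equation}

Write $\chi_A$ for the integral defining $\chi(p,q)$ restricted to $A$. If $J\in\cP_u$ and $J\neq I$, then $\mu(J_i)\ge u2^{-r}|J|$, and the Cauchy--Schwarz inequality gives
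\begin{equation}\label{cs}
|J|\,[p-q]_i^2\le2^r\sup_J(p+q)\,\chi_J/u.
\end{equation}
Let $A$ be the union of some cells of $\cP_u$ and a Borel subset of $G_u$. We use \eqref{lagrange} and \eqref{cs} on the cells (or the convention for $E_I$), and $l\ge u$ on $G_u$. This yields
\begin{equation}\label{local}
\int_A(p-q)^2dx\le C\sum_{J\in\cP_u,\,J\subset A}|J|\big(E_J(p)^2+E_J(q)^2\big)+\frac Cu\sup_A(p+q)\,\chi_A.
\end{equation}

By symmetry assume $s\le t$, so that $\cB_s(p)\le\cB_t(p)$. If $\|p\|_\infty\le2C_1\|q\|_\infty$, take $u=s$ and $A=I$ in \eqref{local}. Otherwise split $I$ into three parts.

On $G_t$, use \eqref{local} with $u=t$. There are no cells, and $p+q\le2\|p\|_\infty$.

On the union of the cells $J\in\cP_t$ with $\sup_Jp\le2C_1\|q\|_\infty$, use \eqref{local} with $u=s$. This is allowed because the cells are nested, and there $p+q\le3C_1\|q\|_\infty$.

On a remaining cell $J\in\cP_t$ we have $|p-q|\le\sup_Jp$. If $J=I$, this is at most $\cB_t(p)$. If $J\ne I$, then \eqref{lagrange} gives
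\[
\sup_Jp\le C_1\big(E_J(p)+\|q\|_\infty+\max_i|[p-q]_i|\big).
\]
The term $C_1\|q\|_\infty$ is less than half of the left side and can be absorbed. By \eqref{cs},
\[
\int_J(p-q)^2dx\le C|J|E_J(p)^2+C\|p\|_\infty\chi_J/t.
\]
Summing all the contributions completes the proof.

\subsection{Proof of Proposition \ref{tests}}
Let $\eta=\eta(\cF)\vee\eta(\cF')$. By Proposition \ref{geometry}, there is $C\ge1$ such that $\|p-q\|\le C\eta(1+\chi(p,q)/\eps)$ on $\cF\times\cF'$. Moreover $\chi(p,q)=\max_{|\varphi|\le1}\chi_\varphi(p,q)$, the maximum being attained at $\varphi=(p-q)/(p+q)$. Thus
\[
\inf_{(p,q)\in\cF\times\cF'}\ \max_{|\varphi|\le1}\ \big\{C\eta(1+\chi_\varphi(p,q)/\eps)-\langle e,p-q\rangle\big\}\ge0.
\]
The expression in braces is affine in $(p,q)$ on a convex set. It is concave and weakly upper semicontinuous in $\varphi$, which ranges over a convex weakly compact subset of $L_2(\mu)$. Under these conditions the minimax theorem \cite[Theorem 2]{fan} allows us to exchange the infimum and the maximum. So one $\varphi$ makes the expression nonnegative for all $(p,q)$.

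For measurability, fix such functions for a dense sequence of unit vectors. For a general $e$, use the first vector of the sequence within distance $\eta/(8n^3)$ of $e$. Since $\|p-q\|\le8n^3$, this adds at most $\eta$ to the bound.

\subsection{Proof of Proposition \ref{resample}}
Let $a_0$ be the smallest $a\ge0$ such that $\P(\|S\|\le a)\ge e^{-w}$. Then $\P(\|S\|<a_0)\le e^{-w}$. Fix $a>a_0$ and put $\lambda=w/a^2$, so that $\E e^{-\lambda\|S\|^2}\ge e^{-2w}$.

Let $(e_k)$ be an orthonormal basis and $g=(g_k)$ an independent sequence of independent standard normal variables. Put $\xi_g(y)=\sqrt{2\lambda}\sum_kg_k\langle d(y),e_k\rangle$. For each $y$ the series converges for almost every $g$, which suffices for the uses of Fubini's theorem below. For real numbers $c_k$,
\begin{equation}\label{fourier}
\exp\Big(-\lambda\Big\|\sum_kc_kd(Y_k)\Big\|^2\Big)=\E_g\exp\Big(\mathrm i\sum_kc_k\xi_g(Y_k)\Big).
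\end{equation}

\medskip\noindent{\bf Control of the original sum.} Put $V(g)=\int(1-\cos\xi_g)\,d\Lambda$. By \eqref{fourier} and the exponential formula,
\[
e^{-2w}\le\E_g\Big|\exp\int(e^{\mathrm i\xi_g}-1)\,d\Lambda\Big|=\E_ge^{-V(g)}.
\]
Hence the event $G=\{V(g)\le3w\}$ has probability at least $e^{-2w}-e^{-3w}\ge e^{-3w}$. Put $v(y)=\E_g(1-\cos\xi_g(y)\mid G)$. Then $0\le v\le2$ and $\int v\,d\Lambda\le3w$. Since $e^{v/2}-1\le v$ on $[0,2]$, we get $\E\exp(\frac12\sum_kv(Y_k))\le e^{3w}$. So, with probability at least $1-e^{-w}$,
\begin{equation}\label{typical}
\frac12\sum_kv(Y_k)\le4w.
\end{equation}

\medskip\noindent{\bf Control of the resampled sums.} Condition on points satisfying \eqref{typical}. We have $1-u/4\ge e^{-u/2}$ on $[0,2]$. Using \eqref{fourier}, and then Jensen's inequality on $G$, we obtain
\begin{align*}
\E_\omega e^{-\lambda\|S_1\|^2}&=\E_g\prod_k\Big(1-\frac{1-\cos\xi_g(Y_k)}4\Big)
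\ge\E_g\exp\Big(-\frac12\sum_k(1-\cos\xi_g(Y_k))\Big)\\
&\ge\P_g(G)\exp\Big(-\frac12\sum_kv(Y_k)\Big)\ge e^{-7w}.
\end{align*}
It follows that $\P_\omega(\|S_1\|^2\le8a^2)\ge e^{-7w}-e^{-8w}\ge e^{-8w}$. The $S_u$ are conditionally independent, so they all violate this bound with conditional probability at most $\exp(-Re^{-8w})\le e^{-w}$.

Thus $\P(\min_u\|S_u\|>3a)\le2e^{-w}$ for every $a>a_0$. Let $a\downarrow a_0$ and add the probability that $\|S\|<a_0$.

\subsection{Proof of Proposition \ref{oracle}}
Write $\rho=\rho(q,\eps)$ and $\bar q=1\vee\|q\|_\infty$.

\medskip\noindent{\bf A class containing $q$.} Given $t$, choose $i$ with $t/2<2^{-i}\le t$. Then take the smallest $k\ge0$ such that $2^k\ge\bar q$ and $2^{i+k}\eps\ge\cB_t(q)^2$. We have $\cB_{2^{-i}}(q)^2\le2^{i+k}\eps\le4(\cB_t(q)^2+\bar q\eps/t)$. Since $2^{i+k}$ takes discrete values, some $t$ gives $2^{i+k}\eps\le4\rho$. Also $4\rho/\eps\le4(\bar q^2/\eps+\bar q)\le8n^3$. Hence $q$ belongs to a class $\cF^*$ with $\eta(\cF^*)^2\le4\rho$.

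\medskip\noindent{\bf A favourable event.} There are at most $2M^2Rn^8\le4e^{35z}$ conditions \eqref{accept}. Conditionally on the vector $v$ of the probe, apply \eqref{bernstein} with $w=40z$. Since $\alpha\ge1/8$, the true function $q$ is accepted except with probability $8e^{-5z}$.

Apply Proposition \ref{resample} with $w=3z$ and $d=a_j-a_k$. Except with probability $3M^2e^{-3z}$, for each pair $j\ne k$ there is $u$ with $\|S_u^{jk}\|\le3\|f_j-f_k\|$. As $e^z\ge Mn\ge3M$, the two exceptional probabilities add up to less than $e^{-z}$. We work outside these two events.

\medskip\noindent{\bf Control of the pilot.} Since $q$ is accepted, $\eta(\hat\cF)\le\eta(\cF^*)$. Both $\hat p$ and $q$ satisfy \eqref{accept}, so $\chi_\varphi(\hat p,q)$ and $\chi_\varphi(q,\hat p)$ are at most $2560\eps$ for every $\varphi$ used. Apply Proposition \ref{tests} to $(\hat\cF,\cF^*)$ and to $(\cF^*,\hat\cF)$. We get $|\langle v,\hat p-q\rangle|\le C\sqrt\rho\,\|v\|$ for every probe.

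Now write $f_j-f_k=S_u^{jk}+(f_j-f_k-S_u^{jk})$ with the index $u$ found above. The two terms are vectors of probes, and their norms add up to at most $7\|f_j-f_k\|$. Therefore, with $\zeta=7C\sqrt\rho$,
\begin{equation}\label{weak}
|\langle f_j-f_k,\hat p-q\rangle|\le\zeta\|f_j-f_k\|\quad\text{for all }j,k.
\end{equation}

\medskip\noindent{\bf Conclusion.} For any $f$,
\begin{equation}\label{identity}
\|f-q\|^2-\|f_j-q\|^2=\|f-\hat p\|^2-\|f_j-\hat p\|^2+2\langle f-f_j,\hat p-q\rangle.
\end{equation}
For $f=f_{\hat\jmath}$, the right side is at most $2\zeta(\|f_{\hat\jmath}-q\|+\|f_j-q\|)$ by \eqref{weak}. This proves \eqref{sel}.

For $f=f_{\hat\theta}$, the derivative of \eqref{crit} at $\hat\theta$ towards the $j$-th vertex is nonnegative:
\[
2\langle f-\hat p,f_j-f\rangle+\|f_j-\hat p\|^2-\sum_k\hat\theta_k\|f_k-\hat p\|^2\ge0.
\]
Expanding the squares, this reads $\|f-\hat p\|^2-\|f_j-\hat p\|^2\le-\frac12\sum_k\hat\theta_k\|f_k-f_j\|^2$. So \eqref{identity} is at most
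\[
\sum_k\hat\theta_k\Big(2\zeta\|f_k-f_j\|-\frac12\|f_k-f_j\|^2\Big)\le2\zeta^2,
\]
which proves \eqref{agg}.

Truncation to $[0,n]$ does not increase the loss. For $z=3\log(Mn)$, the exceptional events contribute at most $n^2e^{-z}\le1/n\le\rho$ to the risk of $\tilde q$. Since $\rho(q,3\eps)\le3\rho(q,\eps)$, we obtain \eqref{intro}.

\section{Other proofs}\label{otherproofs}

Fix a nonzero smooth function $\psi$ with compact support in $(0,1)$. For an interval $J$ with left endpoint $x_J$, put $\psi_J(x)=|J|^\beta\psi((x-x_J)/|J|)$. We take $\psi$ so small that $|\psi|\le1$ and $q_0+\sum_J\psi_J\in\Sigma_\beta$ for every finite disjoint family of subintervals of $I$.

\subsection{Proof of Proposition \ref{modulus}}
Let $\Gamma(t)$ be the supremum of $\sum|J|^{2\beta+1}$ over finite disjoint families of $t$-sparse dyadic intervals. It is nondecreasing and at most $1$. We show that
\begin{equation}\label{chain}
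\Omega_\beta(\eps)\lesssim\sup_{q\in\Sigma_\beta}\rho(q,\eps)\lesssim\inf_{0<t\le1}\{\Gamma(t)+\eps/t\}\lesssim\Omega_\beta(\eps).
\end{equation}
The first inequality follows from Proposition \ref{geometry}, because $\chi(q_0+g,q_0)\le2\int g^2d\mu$. For the second, Taylor's formula gives $E_J(q)\le(L\vee Q)|J|^\beta$. Hence $\cB_t(q)^2\le C\sum_{J\in\cP_t}|J^\flat|^{2\beta+1}\le C\Gamma(t)$.

For the third, take a family as in the definition of $\Gamma(t)$, with sum $\Gamma$, and let $g=\sum_J\psi_J$. Then $\|g\|^2=\|\psi\|^2\Gamma$ and $\int g^2d\mu\le t\Gamma$. Shrinking $g$ if necessary, we get
\[
\Omega_\beta(\eps)\ge\|\psi\|^2\min\{\Gamma(t),\eps/t\}.
\]
Let $t_0=\sup\{t\le1:\Gamma(t)\le\eps/t\}$, so that $t_0\ge\eps$. Letting $t\uparrow t_0$ shows that the infimum in \eqref{chain} is at most $2\eps/t_0$. If $t_0<1$, letting $t\downarrow t_0$ gives $\Omega_\beta(\eps)\ge\|\psi\|^2\eps/t_0$. If $t_0=1$, the constant $g=\sqrt\eps/2$ gives $\Omega_\beta(\eps)\ge\eps/4$.

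\subsection{Proof of Proposition \ref{lower}}
We use the two-point argument of Brown and Low \cite{bl}. Let $\eps=\log n/n$ and $q_1=q_0+g\in\Sigma_\beta$ with $\int g^2d\mu\le\gamma\eps/4$, the two intensities being equal outside $I$. The likelihood ratio has second moment $\exp(n\int g^2q_0^{-1}d\mu)\le n^{\gamma/2}$ under $q_0$. For $A=\{\|\check q-q_0\|\ge\|g\|/2\}$, it follows that $\P_{q_1}(A)^2\le n^{\gamma/2}\P_{q_0}(A)$. With Markov's inequality, this gives
\begin{equation}\label{twopoint}
\E_{q_0}\|\check q-q_0\|^2\le\frac{\|g\|^2}{16n^{\gamma/2}}\quad\Longrightarrow\quad\E_{q_1}\|\check q-q_1\|^2\ge\frac{\|g\|^2}8.
\end{equation}

\medskip\noindent{\bf Proof of (i).} Take $g_0$ admissible in the definition of $\Omega$ with $\|g_0\|^2\ge\Omega/2$, and put $g=\sqrt\gamma g_0/2$. Then $\|g\|^2\ge\gamma\Omega/8$ and $q_1\ge Q/4$. For $n\ge n_0(\gamma)$, the stated implication follows from \eqref{twopoint}. The linear estimator $f_i=q_i\,\Pi(I)/(n\int q_i\,d\mu)$ has risk $\|q_i\|^2/(n\int q_i\,d\mu)\le4Q/(n\mu(I))$ at $q_i$.

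\medskip\noindent{\bf Proof of (ii).} Here $l(x)=3x^2$. Every $t$-sparse interval lies in $[0,\sqrt t]$, so $\Gamma(t)\le t^{\beta+1/2}$, and \eqref{chain} gives $\Omega\lesssim\eps^{(2\beta+1)/(2\beta+3)}$. Take $\gamma=1/(2\beta+3)$, $w=(\gamma\eps/4)^\gamma$ and $g=\psi_{[0,w]}$. Then $\int g^2d\mu\le w^{2\beta+3}=\gamma\eps/4$ and $\Omega\asymp\|g\|^2\asymp w^{2\beta+1}$. The last assertion of (ii) follows from \eqref{twopoint}.

It remains to bound the risks of $\hat q_h$; constants may now depend on $K$. Let $x\in I$ and $h\le1/2$. There is a subinterval of $I$ of length $ch$ on which $K((y-x)/h)\ge c$ and $l(y)\ge c(x+h)^2$. So the smallest eigenvalue of $B(x,h)$ is at least $c(x+h)^2$, and
\[
|k_h(x,y)|\le Ch^{-1}(x+h)^{-2}{\bf 1}_{|y-x|\le h}.
\]
Consequently $\int|k_h(x,y)|\mu(dy)\le C$, and the integrated variance is at most
\[
\frac C{nh}\int_0^1\frac{dx}{(x+h)^2}\le\frac C{nh^2}.
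\]
The estimator reproduces constants, so $h=1/2$ gives the bound at $q_0$. At $q_1$ and for $h\le w$, the bias is at most $Ch\|g'\|_\infty{\bf 1}_{x\le2w}$, with squared norm at most $Ch^2w^{2\beta-1}$. Choose $h\in\mathcal H$ with $h\asymp w(\log n)^{-1/4}$. Both terms are then $O(w^{2\beta+1}/\sqrt{\log n})$.

\subsection{Proof of Proposition \ref{range}}

\noindent{\bf Two properties of the path.} We show that almost surely, for all $s<1$ and $\delta>0$,
\begin{equation}\label{path}
\int_Il^{-s}dx<\infty,\qquad\mu([1-u,1])=O(u^{2-\delta})\quad\text{as }u\to0.
\end{equation}
These properties are not affected by the normalization of $I$, so we use the original coordinate. The paths of $b$ and $\sigma$ are bounded. By localization we may assume $|b|\vee\sigma\le A$ for a constant $A$, and by Girsanov's theorem that $b=0$. Then $X_t=X_0+\tilde W_{\langle X\rangle_t}$ for a Brownian motion $\tilde W$. Let $\ell^x_t$ be its local times and $\tau_y$ its hitting times, and put $\vartheta=\langle X\rangle_1\ge\sigma_0^2$. For almost every $x$,
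\[
A^{-2}\ell_\vartheta^x\le l(X_0+x)\le\sigma_0^{-2}\ell_\vartheta^x.
\]
By symmetry it suffices to treat the part $[0,y^*]$ of the range, where $y^*=\max_{[0,\vartheta]}\tilde W>0$.

The first Ray--Knight theorem \cite[Chapter XI, Theorem 2.2]{ry} states that $(\ell^{y-x}_{\tau_y})_{0\le x\le y}$ has the law of $(|Z_x|^2)_{0\le x\le y}$, where $Z$ is a planar Brownian motion started at $0$. For $0<s<1$, $u=2^{-j}$ and integers $i,j\ge0$, put
\[
V_{j,i}=u^{s-1}\int_{iu}^{(i+1)u}(\ell^x_{\tau_{(i+1)u}})^{-s}dx,\qquad V'_{j,i}=u^{-2}\int_{iu}^{(i+2)u}\ell^x_{\tau_{(i+2)u}}dx.
\]
By scaling, these have the laws of $\int_0^1|Z_x|^{-2s}dx$ and $\int_0^2|Z_x|^2dx$. Both have moments of all orders. For the first one, the Markov property bounds the $k$-th moment by
\[
k!\Big(\sup_{\zeta\in\mathbb R^2}\int_0^1\E|\zeta+Z_x|^{-2s}dx\Big)^k\le k!\Big(C_s\int_0^1x^{-s}dx\Big)^k.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $\max_{i\le k2^j}(V_{j,i}+V'_{j,i})=O(2^{\delta j})$ for all $k$ and $\delta>0$.

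The binary expansion of $y^*$ splits $[0,y^*)$ into finitely many unit intervals and at most one dyadic interval of each length $2^{-j}$, $j\ge1$. The right endpoint of each is reached by time $\vartheta$. Since local time increases with time, the interval of length $2^{-j}$ contributes $O(2^{-j(1-s-\delta)})$ to $\int_0^{y^*}(\ell^x_\vartheta)^{-s}dx$. This is summable for $\delta<1-s$.

Next, let $u=2^{-j}\le y^*$ and $(i+1)u\le y^*<(i+2)u$. Then $\vartheta<\tau_{(i+2)u}$, so $\int_{y^*-u}^{y^*}\ell^x_\vartheta\,dx\le u^2V'_{j,i}=O(u^{2-\delta})$. This proves \eqref{path}. Constants may now depend on the path.

\medskip\noindent{\bf Proof of (i).} By Jensen's inequality, for any interval $J$,
\begin{equation}\label{jensen}
\int_Jl^{-s}dx\ge|J|\,(\mu(J)/|J|)^{-s}.
\end{equation}
Disjoint $t$-sparse intervals therefore have total length $O(t^s)$, and $\Gamma(t)=O(t^{s(2\beta+1)})$. Optimizing $t$ in \eqref{chain} gives $\Omega_\beta(\eps)=O(\eps^{s(2\beta+1)/(1+s(2\beta+1))})$ for every $s<1$.

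Conversely, $g=\psi_{[1-u,1]}$ satisfies $\|g\|^2\asymp u^{2\beta+1}$ and $\int g^2d\mu=O(u^{2\beta+2-\delta})$. Hence $\Omega_\beta(\eps)\ge c\,\eps^{(2\beta+1)/(2\beta+2-\delta)}$ for small $\eps$. Let $s\to1$ and $\delta\to0$.

\medskip\noindent{\bf Proof of (ii).} Let $\beta'$ run through the multiples of $1/\lceil\log n\rceil$ in $(0,m+1]$, and put $\cA=\{J:n\mu(J)|J|^{2\beta'}\le1\}$. All short intervals are in $\cA$, so $\cP(\cA)$ is a finite partition of $I$. If $I$ is a cell, put $f=0$. Otherwise, on each cell $J$, let $f$ be the polynomial of degree at most $m$ with
\[
[f]_i=\Pi(J_i)/(n\mu(J_i)),\qquad0\le i\le m.
\]
It exists and is unique by \eqref{lagrange}, and $f$ is a linear estimator.

Let $q\in\Sigma_\beta$ and $\beta'\le\beta$. Since $J_i\notin\cA$, the centred variable $[f-q]_i$ has variance at most $Q/(n\mu(J_i))\le Q|J|^{2\beta'}$. Then \eqref{lagrange} gives $\E\sup_J|f-q|^2\le C|J|^{2\beta'}$, a bound which is trivial if $J=I$. Put $s'=2\beta'/(2\beta'+1)$. Applying \eqref{jensen} to the intervals $J^\flat\in\cA$, we obtain
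\[
\E\|f-q\|^2\le C\sum_{J\in\cP(\cA)}|J^\flat|^{2\beta'+1}\le Cn^{-s'}\int_Il^{-s'}dx.
\]
For large $n$, choose $\beta'\in[\beta-1/\log n,\beta]$ and put $s=2\beta/(2\beta+1)$. The right side is at most $Ce^2n^{-s}(1+\int_Il^{-s}dx)$, which is $O(n^{-s})$ by \eqref{path}. By Proposition \ref{modulus} and (i), the remainder in \eqref{intro} is at most $n^{-\frac{2\beta+1}{2\beta+2}+o(1)}=o(n^{-s})$. This completes the proof.

\end{document}
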